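\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=14.5cm,textheight=22cm,hmarginratio=1:1]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\calS}{\mathcal S}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calB}{\mathcal B}
\newcommand{\Hol}{\mathcal O_\rho}
\newcommand{\Lop}{\mathbf L}
\newcommand{\Top}{\mathbf T}
\newcommand{\Hop}{\mathbf H}
\newcommand{\Vop}{\mathbf\Lambda}
\newcommand{\e}{\mathrm e}
\newcommand{\diff}{\mathrm d}
\newcommand{\dA}{\mathrm{dA}}
\newcommand{\Ordo}{\mathrm O}
\newcommand{\dbar}{\bar\partial}
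\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of planar orthogonal polynomial asymptotics]
{Planar orthogonal polynomials and the deformation of concentric circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hedenmalm and Wennman that the
orthonormal polynomials for the planar measure $\e^{-2mQ}\dA$ satisfy
\[
P_{m,n}\sim m^{\frac14}\sqrt{\phi_\tau'}\,\phi_\tau^{\,n}\,\e^{m\calQ_\tau}
\big(\calB_{\tau,0}+m^{-1}\calB_{\tau,1}+\ldots\big),\qquad \tau=\tfrac nm,
\]
outside the droplet and slightly across its boundary, to all orders and
uniformly for $\tau$ near $1$. After a conformal mapping, Cauchy's theorem
moves every concentric circle onto the unit circle. This turns the planar
inner product near the boundary, exactly, into a pairing on the circle
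with a one-dimensional Laplace integral that does not contain the test
function. One linear recursion then proves the expansion and computes
its coefficients. Neither an orthogonal foliation nor an ansatz for an
auxiliary potential is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orthogonal polynomials for exponentially varying weights}
Let $Q:\C\to\R$ be a potential, let $m$ be a large real number, and put
\[
\langle f,g\rangle=\int_\C f\bar g\,\e^{-2mQ}\dA,\qquad
\|f\|=\langle f,f\rangle^{\frac12},
\]
where $\dA$ is area measure divided by $\pi$. We study the polynomial
$P_{m,n}$ of degree $n$ which has norm $1$, has positive leading
coefficient, and is orthogonal to all polynomials of smaller degree.
These polynomials build the correlation kernel of the random normal
matrix model, where the relevant regime is $n\asymp m$.

\subsection{Earlier work}
For a fixed measure on an analytic curve or domain, the asymptotics of
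orthogonal polynomials go back to Szeg\H{o} and Carleman; see
\cite{Suetin}. The expansion for general varying weights is due to
Hedenmalm and Wennman \cite{HW}, who deduced from it boundary universality
for random normal matrices. They compute the coefficients by Laplace's
method, but to prove that an expansion exists they construct an
approximate orthogonal foliation, through a long nonlinear induction.
The foliation method was recently adapted by H\"ubner \cite{Hubner} to
fixed weights of finite smoothness.

The simplest earlier proof that we know is that of Hedenmalm \cite{Hed}.
It makes an error function ansatz for the Cauchy transform of
$\bar P_{m,n}\e^{-2mQ}$. The ansatz contains two unknown series in
addition to the one for $P_{m,n}$, and the three are found by alternating
a Riemann--Hilbert problem on the boundary with a division problem in a
neighborhood of it. A further proof \cite{HWB} uses a nonlinear problem
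for the logarithmic potential of $|P_{m,n}|^2\e^{-2mQ}$. Cronvall and
Wennman \cite{CW} obtain boundary universality by a method that bypasses
the orthogonal polynomials.

\subsection{Summary of the results}\label{ss:results}
For $\tau>0$, let $\hat Q_\tau$ be the supremum of all subharmonic
functions $q\le Q$ on $\C$ with $q(z)\le\tau\log|z|+\Ordo(1)$ at infinity.
Write $\calS_\tau=\{\hat Q_\tau=Q\}$ and $\varDelta=\partial\dbar$. The
hypotheses are those of \cite{HW}.

\begin{defn}
A potential $Q\in C^2(\C)$ is \emph{$1$-admissible} if
$\liminf_{z\to\infty}Q(z)/\log|z|>1$, if $Q$ is real-analytic with
$\varDelta Q>0$ near $\calS_1$, and if $\calS_1$ coincides with the
droplet (the support of $1_{\calS_1}\varDelta Q\,\dA$) and is bounded by a
smooth Jordan curve.
\end{defn}

For such $Q$, the boundary $\partial\calS_\tau$ is an analytic Jordan
curve for all $\tau$ in an interval $I=[1-\epsilon_0,1+\epsilon_0]$; see
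Proposition~\ref{prop:geom}. Let $\phi_\tau$ map $\calS_\tau^c$
conformally onto $\{|w|>1\}$, with $\phi_\tau(\infty)=\infty$ and
$\phi_\tau'(\infty)>0$. Let $\calQ_\tau$ be the bounded holomorphic
function on $\calS_\tau^c$ which is real at infinity and has
$\Re\calQ_\tau=Q$ on $\partial\calS_\tau$. Both functions continue
analytically across $\partial\calS_\tau$. The following is the main
theorem of \cite{HW}.

\begin{thm}\label{thm:main}
Let $Q$ be $1$-admissible. There are bounded holomorphic functions
$\calB_{\tau,0},\calB_{\tau,1},\ldots$ on a fixed neighborhood of
$\overline{\calS_\tau^c}$ such that, for every integer $\kappa\ge0$ and
every $A>0$,
\[
P_{m,n}(z)=m^{\frac14}\sqrt{\phi_\tau'(z)}\,[\phi_\tau(z)]^n
\e^{m\calQ_\tau(z)}
\bigg(\sum_{j=0}^\kappa m^{-j}\calB_{\tau,j}(z)+\Ordo(m^{-\kappa-1})\bigg)
\]
as $m\to\infty$. The error is uniform in $\tau=n/m\in I$ and in all $z$
with $\dist(z,\calS_\tau^c)\le A(m^{-1}\log m)^{\frac12}$.
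\end{thm}

The proof also produces the coefficients. To describe them, we drop the
index $\tau$, write $\psi=\phi^{-1}$, and introduce the modified weight
\[
R(w)=Q(\psi(w))-\Re\calQ(\psi(w))-\tau\log|w|.
\]
By Lemma~\ref{lem:R} below, near the unit circle $\T$ it has the form
\begin{equation}\label{eq:a}
2R(w)=(s-1)^2a(s,\zeta),\qquad s=|w|^2,\quad \zeta=1/\bar w,
\end{equation}
where $a$ is holomorphic in two variables and $\Re a>0$. For
$k=0,1,2,\ldots$, put
\begin{equation}\label{eq:L}
\Lop_kf(\zeta)=\frac{\Gamma(k+\frac12)}{(2k)!}\,
\partial_s^{2k}\bigg[\frac{f(s\zeta)}{a(s,\zeta)^{k+\frac12}}\bigg]_{s=1}.
\end{equation}
Let $D$ be the Szeg\H{o} function which is holomorphic and zero-free on
$\{|w|\ge1\}\cup\{\infty\}$, with $D(\infty)>0$ and
$|D|^4=a(1,\cdot)/\pi$ on $\T$. We write
$u^*(\zeta)=\overline{u(1/\bar\zeta)}$, and let $\Pi$ delete the positive
powers of a Laurent series. Define
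\begin{equation}\label{eq:rec}
f_0=D(\infty)D,\qquad
f_j=-D\,\Pi\bigg[D^*\sum_{k=1}^j\Lop_kf_{j-k}\bigg],\quad j\ge1,
\end{equation}
and define $B_j$ by the identity of formal power series
\begin{equation}\label{eq:B}
\sum_{j\ge0}x^jB_j=\bigg(\sum_{j\ge0}x^jf_j(\infty)\bigg)^{-\frac12}
\sum_{j\ge0}x^jf_j,\qquad B_0=D.
\end{equation}

\begin{thm}\label{thm:coeff}
Theorem~\ref{thm:main} holds with
$\calB_{\tau,j}=\sqrt{\phi'}\,B_j\circ\phi$. In particular,
$\calB_{\tau,0}=\pi^{-\frac14}\e^{H}$, where $H$ is bounded and
holomorphic on $\calS_\tau^c$, is real at infinity, and has
$\Re H=\frac14\log\varDelta Q$ on $\partial\calS_\tau$.
\end{thm}

\begin{rem}
For $\tau=1$, the paper \cite{Hed} goes beyond Theorem~\ref{thm:main}: it
truncates the series at an order depending on $m$ and obtains an error
$\Ordo(\e^{-c\sqrt m})$ in a wider band. We do not address that
refinement.
\end{rem}

\subsection{Sketch of the main ideas}
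Up to a constant, $P_{m,n}$ represents the functional that extracts the
coefficient of $z^n$. After the conformal change of variables, we
therefore seek an exterior holomorphic function $f$ with
\[
m^{\frac12}\int f\bar h\,\e^{-2mR}\dA\approx\overline{h(\infty)}
\]
for all exterior holomorphic $h$. The weight concentrates on $\T$, which
invites Laplace's method in the radial direction. Applied directly, the
method leaves a remainder containing derivatives of $h$. Each of these
may cost a factor $m^{\frac12}$, and then higher orders bring no gain.

The remedy is to use the coordinates $(s,\zeta)$ of \eqref{eq:a}. In
them, $\bar h$ is a holomorphic function of $\zeta$ alone. For each $s$ we
may thus move the $\zeta$-contour to $\T$, and afterwards $h$ stands
outside the integral in $s$. Laplace's method now acts on $f$ only, and
its remainder is paired with the values of $h$ on $\T$. This one step
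replaces both the foliation of \cite{HW} and the two auxiliary series of
\cite{Hed}.

The ingredients have precedents. The weight $R$, the operator $\Vop$
below, and the use of Laplace's method and Szeg\H{o} functions to compute
coefficients are from \cite{HW}. So is the $\dbar$-correction to a
polynomial, which builds on \cite{AHM}. Comparing an approximate
reproducing kernel with the true one is a standard device
\cite{BBS,HWoff}. For Gaussian weights with point charges, planar
orthogonality was reduced to contour orthogonality in \cite{BBLM}, and
Berezin, Kuijlaars and Parra \cite{BKP} make such a reduction by deforming
concentric circles to a common contour and applying Fubini's theorem. Our
contribution is to perform this deformation locally, in the conformal
coordinate and for a general analytic weight, and to observe that it
suffices for the whole theorem.

\subsection{An outline of the presentation}
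Section~\ref{s:prel} describes the weight and proves two routine
estimates. Section~\ref{s:exist} states the key lemma and derives the
theorems from it. Section~\ref{s:key} proves the key lemma. Besides
textbook complex analysis, we quote two results: the regularity of the
droplets, which is needed already to state Theorem~\ref{thm:main}, and
H\"ormander's $L^2$-estimate.

\subsection{Notation and conventions}
For $0<\rho<1$, let $\A=\{\rho<|\zeta|<1/\rho\}$, and let $\Hol$ be the
space of holomorphic functions on $\{|w|>\rho\}\cup\{\infty\}$. If $u$ is
holomorphic on $\A$, then $\Pi u\in\Hol$, while $u-\Pi u$ is holomorphic
for $|\zeta|<1/\rho$ and vanishes at $0$. If in addition $u$ is real on
$\T$, then $\Hop u:=2\Pi u-(\Pi u)(\infty)$ is real at infinity and has
real part $u$ on $\T$. Normalized arc length on $\T$ is $\diff\sigma$.

Throughout, $m$ is large and $\tau=n/m\in I$. The positive constants
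$c,C$ and the implied constants may depend on $Q$, $I$, $A$ and the order
of expansion. They never depend on $m$, $n$ or the test functions $h,p$.

\section{Preliminaries}\label{s:prel}

\subsection{The obstacle problem and Laplacian growth}
The following facts about the droplets are known, and they form the
setting of Theorem~\ref{thm:main} in \cite{HW} as well. See \cite{HM} for
the obstacle problem and its relation to Laplacian growth, \cite{Sakai}
for the analyticity of the boundary, and \cite[Theorem~6.2]{HS} for its
analytic evolution in $\tau$.

\begin{prop}\label{prop:geom}
If $Q$ is $1$-admissible, there are $\rho_0<1$ and
$I=[1-\epsilon_0,1+\epsilon_0]$, with $\epsilon_0>0$ and
$\liminf_{z\to\infty}Q(z)/\log|z|>1+\epsilon_0$, such that for $\tau\in I$:
\begin{enumerate}
\item[(a)] $\hat Q_\tau$ is subharmonic and $C^1$ on $\C$, is harmonic off
$\calS_\tau$, and equals $\tau\log|z|+\Ordo(1)$ at infinity;
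\item[(b)] $\calS_\tau$ is a closed Jordan domain, near which $Q$ is
real-analytic with $\varDelta Q>0$;
\item[(c)] $\psi_\tau=\phi_\tau^{-1}$ extends univalently to
$\{|w|>\rho_0\}$, and $\psi_\tau(w)$ is jointly continuous in $(\tau,w)$.
\end{enumerate}
\end{prop}

Our proof applies on any compact interval $I$ with these properties. The
holomorphic functions constructed below arise from $\psi_\tau$ by
composition, algebraic operations, differentiation and Cauchy integrals.
They are therefore jointly continuous in $\tau$ and their variables, as
are their derivatives. All bounds on compact sets are consequently uniform
in $\tau\in I$, and we suppress $\tau$ from now on.

\subsection{The modified weight and its polarization}

\begin{lem}\label{lem:R}
There are constants $\rho\in(\rho_0,1)$, $0<\delta<\frac13(1-\rho)$ and
$c_0,C_0>0$, independent of $\tau$, such that $\calQ\circ\psi\in\Hol$ and
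the following hold.
\begin{enumerate}
\item[(i)] The identity \eqref{eq:a} holds for $\big||w|^2-1\big|<3\delta$,
with $a$ holomorphic on $\{|s-1|<3\delta\}\times\A$ and
$c_0\le\Re a\le|a|\le C_0$.
\item[(ii)] On $\T$ we have $a(1,\cdot)=|\psi'|^2(\varDelta Q)\circ\psi$.
\item[(iii)] We have $R=(Q-\hat Q)\circ\psi$ for $|w|\ge1$, and
$R(w)\ge c_0\log|w|$ for $|w|^2\ge1+\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Near the curves $\partial\calS_\tau$, write $Q(z)=\tilde Q(z,\bar z)$ with
$\tilde Q$ holomorphic. The function
$U(s,\zeta)=\tilde Q(\psi(s\zeta),\psi^*(\zeta))$ is holomorphic in a fixed
neighborhood of $\{1\}\times\T$, and $U(1,\cdot)=Q\circ\psi$ on $\T$. Hence
$q:=\calQ\circ\psi=\Hop[U(1,\cdot)]$ belongs to $\Hol$ for $\rho$ close to
$1$. The function
\[
V(s,\zeta)=2U(s,\zeta)-q(s\zeta)-q^*(\zeta)-\tau\log s
\]
is holomorphic near $\{1\}\times\T$, and $V(|w|^2,1/\bar w)=2R(w)$.

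For $|w|>1$, the function $\hat Q\circ\psi-\tau\log|w|$ is bounded and
harmonic with boundary values $Q\circ\psi$, so it equals $\Re q$. Thus
$R=(Q-\hat Q)\circ\psi$ for $|w|\ge1$. As $Q-\hat Q$ is $C^1$, nonnegative
and zero on $\partial\calS$, both $R$ and $\nabla R$ vanish on $\T$. It
follows that $V(1,\cdot)\equiv0$. Differentiating
$V(r^2,\zeta/r)=2R(r\zeta)$ at $r=1$ for $\zeta\in\T$, we get
$\partial_sV(1,\cdot)\equiv0$ too. So $V=(s-1)^2a$ with $a$ holomorphic,
which is \eqref{eq:a}. Applying $\varDelta$ to \eqref{eq:a} gives
$a(1,\cdot)=\varDelta R$ on $\T$, which is (ii). In particular $a>0$ on
$\{1\}\times\T$, and (i) follows on shrinking the neighborhood.

Finally, $R(w)$ is positive and continuous in $(\tau,w)$ for $|w|>1$. For
large $|w|$ we have $|\psi(w)|\asymp|w|$ and $q=\Ordo(1)$ uniformly, so
$R\ge c\log|w|$ there by the growth of $Q$. Compactness gives the rest of
(iii).
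\end{proof}

We fix $\rho$ and $\delta$. The Szeg\H{o} function is
$D=\exp\big(\frac14\Hop\log(a(1,\cdot)/\pi)\big)\in\Hol$, and each
$\Lop_k$ is a differential operator with holomorphic coefficients on $\A$.
Hence \eqref{eq:rec} and \eqref{eq:B} define functions $f_j,B_j\in\Hol$,
with the same $\rho$ for all $j$.

For a function $g$ on $\{|w|>\rho\}$, put
\[
\Vop g=\phi'\,\phi^n\,\e^{m\calQ}\,g\circ\phi
\quad\text{on }\psi(\{|w|>\rho\}),
\]
and $\Vop g=0$ elsewhere. Since $n=\tau m$, a change of variables gives
\begin{equation}\label{eq:iso}
\langle\Vop g,\Vop h\rangle=\int_{|w|>\rho}g\bar h\,\e^{-2mR}\dA.
\end{equation}
If $p$ is a polynomial of degree at most $n$, then
\[
\Vop^{-1}p:=w^{-n}\,\psi'\,\e^{-m\calQ\circ\psi}\,p\circ\psi\in\Hol,
\]
and $(\Vop^{-1}p)(\infty)$ equals the coefficient of $z^n$ in $p$ times a
positive number independent of $p$.

\subsection{A pointwise estimate}
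For $h\in\Hol$, write
$\|h\|_*^2=\int_{|w|^2\ge1-\delta}|h|^2\e^{-2mR}\dA$.

\begin{lem}\label{lem:pw}
For $h\in\Hol$ and $0\le t\le\delta/4$,
\[
\sup_{|w|\ge1-t}|h(w)|\le Cm^{\frac12}\e^{9C_0mt^2}\|h\|_*.
\]
\end{lem}

\begin{proof}
By the maximum principle it suffices to consider $|w|=1-t$. For
$m^{-\frac12}\le\delta/4$, the disk $E$ of radius $m^{-\frac12}$ about $w$
lies in the annulus $1-\delta\le|\cdot|^2\le1+\delta$. On $E$,
Lemma~\ref{lem:R}(i) gives
$2mR\le9C_0m(t+m^{-\frac12})^2\le18C_0(mt^2+1)$. Now use the sub-mean
value inequality $|h(w)|^2\le m\int_E|h|^2\dA$.
\end{proof}

\subsection{Correction to a polynomial}
H\"ormander's theorem \cite[Theorem~4.4.2]{Hor} states that if $\varphi$ is
subharmonic on $\C$ and $v\in L^2(\e^{-\varphi}\dA)$, then $\dbar u=v$ has
a solution with
\begin{equation}\label{eq:hor}
\int_\C|u|^2\frac{\e^{-\varphi}}{(1+|z|^2)^2}\dA
\le\int_\C|v|^2\e^{-\varphi}\dA.
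\end{equation}
Fix a smooth $\eta:\R\to[0,1]$ which equals $1$ on $[1-\delta,1+\delta]$
and is supported in $[1-2\delta,1+2\delta]$. Put $\chi_1(w)=\eta(|w|^2)$.
Let $\chi_0=\chi_1$ for $|w|\le1$, and $\chi_0=1$ for $|w|\ge1$.

\begin{lem}\label{lem:dbar}
If $g\in\Hol$ and $|g|\le M$ on the support of $\chi_0$, there is a
polynomial $p$ of degree at most $n$ with
$\|\Vop[\chi_ig]-p\|\le CM\e^{-cm}$ for $i=0,1$.
\end{lem}

\begin{proof}
The function $G=\Vop[\chi_0g]$ is smooth on $\C$ and is $\Ordo(|z|^n)$ at
infinity. We have $\dbar G=\Vop[g\,\dbar\chi_0/\overline{\psi'}]$, and
$2R\ge c_0\delta^2$ on the support of $\dbar\chi_0$. Thus
$\|\dbar G\|\le CM\e^{-cm}$ by \eqref{eq:iso}. Apply \eqref{eq:hor} with
$v=\dbar G$ and $\varphi=2m\hat Q$. As $\dbar G$ is supported in $\calS$,
where $\hat Q=Q$, the right-hand side equals $\|\dbar G\|^2$.

The function $p=G-u$ is entire. Since $2m\hat Q=2n\log|z|+\Ordo(1)$ for
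fixed $m$, the function $|p|^2(1+|z|)^{-2n-4}$ is integrable, so $p$ is a
polynomial of degree at most $n$. By Lemma~\ref{lem:R}(iii) and
$\hat Q\le Q$, we have $(1+|z|^2)^2\e^{-2m(Q-\hat Q)}\le C$ on $\C$ once
$m\ge2/c_0$. Therefore $\|G-p\|=\|u\|\le CM\e^{-cm}$. The case $i=1$
follows, because
\[
\|\Vop[(\chi_0-\chi_1)g]\|^2\le M^2\int_{|w|^2\ge1+\delta}|w|^{-2c_0m}\dA
\le CM^2\e^{-cm}.\qedhere
\]
\end{proof}

\section{Existence of the asymptotic expansion}\label{s:exist}

\subsection{The expansion in norm}
As in \cite{HW}, the pointwise statement is deduced from one in $L^2$.
We abbreviate $P=P_{m,n}$.

\begin{thm}\label{thm:L2}
For every integer $\kappa\ge0$,
\[
\bigg\|P-m^{\frac14}\Vop\bigg[\chi_0\sum_{j=0}^\kappa m^{-j}B_j\bigg]\bigg\|
=\Ordo(m^{-\kappa-1}).
\]
\end{thm}

\subsection{An approximate reproducing kernel at infinity}
Here is the key lemma, which is proved in Section~\ref{s:key}.

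\begin{lem}\label{lem:key}
Let $N\ge0$ and $f=\sum_{j=0}^Nm^{-j}f_j$, with $f_j$ given by
\eqref{eq:rec}. Then for all $h\in\Hol$,
\[
m^{\frac12}\int_\C\chi_1f\bar h\,\e^{-2mR}\dA
=\overline{h(\infty)}+\Ordo\Big(m^{-N-1}\sup_\T|h|\Big).
\]
\end{lem}

\subsection{Comparison with the orthogonal polynomial}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
Take $f$ as in Lemma~\ref{lem:key} with $N=\kappa+1$, and put
$\lambda=(\Vop^{-1}P)(\infty)>0$. Let $p$ be any polynomial of degree at
most $n$, and let $h=\Vop^{-1}p$. Since $p-\langle p,P\rangle P$ has degree
less than $n$, we have $\overline{h(\infty)}=\langle\lambda P,p\rangle$.
Also $\sup_\T|h|\le Cm^{\frac12}\|p\|$, by Lemma~\ref{lem:pw} and
\eqref{eq:iso}. So Lemma~\ref{lem:key} says that
\[
\big\langle m^{\frac12}\Vop[\chi_1f]-\lambda P,\,p\big\rangle
=\Ordo(m^{-N-\frac12}\|p\|).
\]
By Lemma~\ref{lem:dbar}, there is a polynomial $p_*$ of degree at most $n$
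within distance $\Ordo(\e^{-cm})$ of both $m^{\frac12}\Vop[\chi_1f]$ and
$m^{\frac12}\Vop[\chi_0f]$. The choice $p=p_*-\lambda P$ gives
$\|p_*-\lambda P\|=\Ordo(m^{-N-\frac12})$, and hence
\begin{equation}\label{eq:close}
\big\|m^{\frac12}\Vop[\chi_0f]-\lambda P\big\|=\Ordo(m^{-N-\frac12}).
\end{equation}

It remains to find $\lambda$. By \eqref{eq:close},
$\|m^{\frac12}f-\lambda\Vop^{-1}P\|_*=\Ordo(m^{-N-\frac12})$. Applying
Lemma~\ref{lem:pw} with $t=0$ and evaluating at infinity, we obtain
$\lambda^2=m^{\frac12}f(\infty)+\Ordo(m^{-N})$. As $\lambda>0$ and
$f_0(\infty)=D(\infty)^2\ge c$, this shows that
$m^{-\frac14}\lambda=f(\infty)^{\frac12}+\Ordo(m^{-N-\frac12})$, with the
principal square root. In view of \eqref{eq:B},
\[
\frac{m^{\frac12}f}{\lambda}
=m^{\frac14}\bigg(\sum_{j=0}^\kappa m^{-j}B_j+\Ordo(m^{-\kappa-1})\bigg)
\]
uniformly on the support of $\chi_0$. Now divide \eqref{eq:close} by
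$\lambda\asymp m^{\frac14}$, and use that
$\int\chi_0^2\,\e^{-2mR}\dA=\Ordo(m^{-\frac12})$ by
Lemma~\ref{lem:R}(i) and (iii).
\end{proof}

\subsection{The pointwise expansion}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:coeff}]
Apply Koebe's quarter theorem to $\psi$ on disks centered on $\T$. It
gives a constant $c_1>0$ such that, for $0<t\le\delta$,
\[
\dist(z,\calS^c)\le c_1t\quad\Longrightarrow\quad z\in\psi(\{|w|>1-t\}).
\]
In particular, $\Omega=\psi(\{|w|>1-\delta\})$ contains the
$c_1\delta$-neighborhood of $\calS^c$. On the simply connected domain
$\Omega\cup\{\infty\}$, the function $\phi'$ is bounded and bounded away
from zero. So $\sqrt{\phi'}$, taken positive at infinity, and
$\calB_{\tau,j}=\sqrt{\phi'}\,B_j\circ\phi$ are bounded and holomorphic
there.

Given $\kappa$ and $A$, put $t=c_1^{-1}A(m^{-1}\log m)^{\frac12}$. Then
$\e^{9C_0mt^2}=m^b$, where $b=9C_0A^2/c_1^2$. Choose an integer
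$\kappa'\ge\kappa+1+b$, and let
\[
h=m^{-\frac14}\Vop^{-1}P-\sum_{j=0}^{\kappa'}m^{-j}B_j\in\Hol.
\]
Theorem~\ref{thm:L2} gives $\|h\|_*=\Ordo(m^{-\kappa'-\frac54})$, so
$h=\Ordo(m^{-\kappa-1})$ on $\{|w|\ge1-t\}$ by Lemma~\ref{lem:pw}. The
terms with $j>\kappa$ are also $\Ordo(m^{-\kappa-1})$. Applying $\Vop$
yields the asserted expansion.

Finally, $\calB_{\tau,0}=\sqrt{\phi'}\,D\circ\phi$ is zero-free and is
positive at infinity. By Lemma~\ref{lem:R}(ii),
$|\calB_{\tau,0}|^4=\varDelta Q/\pi$ on $\partial\calS$. Thus
$\calB_{\tau,0}=\pi^{-\frac14}\e^H$.
\end{proof}

\section{The construction of the approximate kernel}\label{s:key}

\subsection{Deformation of the circles}
For $g\in\Hol$ and $\zeta\in\T$, define
\[
\Top_mg(\zeta)=m^{\frac12}\int_\R\eta(s)\,g(s\zeta)\,
\e^{-m(s-1)^2a(s,\zeta)}\diff s.
\]

\begin{lem}\label{lem:circle}
For all $g,h\in\Hol$,
\[
m^{\frac12}\int_\C\chi_1g\bar h\,\e^{-2mR}\dA
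=\int_\T(\Top_mg)\,\bar h\,\diff\sigma.
\]
\end{lem}

\begin{proof}
In polar coordinates $w=\sqrt s\,\e^{\mathrm i\theta}$ we have
$\dA=\diff s\,\diff\theta/2\pi$. Parametrize the circle $|w|^2=s$ by
$\zeta=1/\bar w$, so that $|\zeta|=s^{-\frac12}$, $w=s\zeta$ and
$\overline{h(w)}=h^*(\zeta)$. By \eqref{eq:a}, the left-hand side equals
\[
m^{\frac12}\int_\R\eta(s)\oint_{|\zeta|=s^{-1/2}}
g(s\zeta)\,h^*(\zeta)\,\e^{-m(s-1)^2a(s,\zeta)}
\frac{\diff\zeta}{2\pi\mathrm i\zeta}\,\diff s.
\]
Let $|s-1|\le2\delta$, and let $|\zeta|$ lie between $s^{-\frac12}$ and
$1$. Then $\zeta\in\A$ and $|s\zeta|\ge\min(s,\sqrt s)>\rho$, so the
integrand is holomorphic in $\zeta$ there. By Cauchy's theorem we may
replace the contour by $\T$, where $h^*=\bar h$. Fubini's theorem finishes
the proof.
\end{proof}

\subsection{Laplace's method}
The next lemma is classical, and \eqref{eq:L} is Perron's formula for the
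coefficients. We include a proof since the phase is complex.

\begin{lem}\label{lem:laplace}
For $g\in\Hol$ and $N\ge0$, we have uniformly on $\T$
\[
\Top_mg=\sum_{k=0}^Nm^{-k}\Lop_kg
+\Ordo\Big(m^{-N-1}\sup_{|w|\ge1-3\delta}|g(w)|\Big).
\]
\end{lem}

\begin{proof}
We may assume that the supremum is $1$. Fix $\zeta\in\T$, and put
$u(s,y)=\eta(s)g(s\zeta)\e^{-y^2a(s,\zeta)}$, understood as $0$ off the
support of $\eta$. The substitution $s=1+m^{-\frac12}y$ gives
$\Top_mg(\zeta)=J(m^{-\frac12})$, where
\[
J(\varepsilon)=\int_\R u(1+\varepsilon y,y)\,\diff y,\qquad\varepsilon\in\R.
\]
The $l$-th derivative of the integrand in $\varepsilon$ is
$y^l(\partial_s^lu)(1+\varepsilon y,y)$. By Cauchy's estimates and
$\Re a\ge c_0$, it is bounded by a constant times
$(1+|y|)^{3l}\e^{-c_0y^2}$, uniformly in $\varepsilon$ and $\zeta$. So $J$
is smooth with uniformly bounded derivatives, and the substitution
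$y\mapsto-y$ shows that $J$ is even. The lemma is now Taylor's formula at
$\varepsilon=0$, because $\eta=1$ near $1$ and hence
\[
\frac{J^{(2k)}(0)}{(2k)!}=\frac1{(2k)!}\,\partial_s^{2k}
\bigg[g(s\zeta)\int_\R y^{2k}\e^{-y^2a(s,\zeta)}\diff y\bigg]_{s=1}
=\Lop_kg(\zeta).\qedhere
\]
\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Applying Lemma~\ref{lem:laplace} to each $f_j$, we find that on $\T$,
\[
\Top_mf=\sum_{j=0}^Nm^{-j}g_j+\Ordo(m^{-N-1}),\qquad
g_j:=\sum_{k=0}^j\Lop_kf_{j-k}.
\]
The operator $\Lop_0$ is multiplication by
$\sqrt{\pi/a(1,\cdot)}=1/(DD^*)$. With $F_j=\sum_{k=1}^j\Lop_kf_{j-k}$,
the recursion \eqref{eq:rec} therefore gives
\[
g_0=\frac{D(\infty)}{D^*},\qquad
g_j=\frac{D^*F_j-\Pi[D^*F_j]}{D^*},\quad j\ge1.
\]
Thus every $g_j$ extends holomorphically to the disk $|\zeta|<1/\rho$, with
$g_0(0)=1$ and $g_j(0)=0$ for $j\ge1$. The function $h^*$ is holomorphic in
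the same disk, so by the mean value property,
\[
\int_\T g_j\bar h\,\diff\sigma=\int_\T g_jh^*\diff\sigma
=g_j(0)\,\overline{h(\infty)}.
\]
Together with Lemma~\ref{lem:circle}, this proves the key lemma.
\end{proof}

\begin{rem}
As a check, take $Q=\frac12|z|^2$ and $\tau=1$. Then $\phi(z)=z$,
$\calQ=\frac12$ and $a=(s-1-\log s)/(s-1)^2$. We find
$\Lop_01=\sqrt{2\pi}$ and $\Lop_11=\sqrt{2\pi}/12$, so that
$B_0=(2\pi)^{-\frac14}$ and $B_1=-B_0/24$. This agrees with Stirling's
formula for $P_{m,m}=(m^{m+1}/m!)^{\frac12}z^m$.
\end{rem}

\end{document}
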